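\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\triangleright}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{The Fundamental Crossed Module of a Knotted Surface Complement from the Regions of a Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Faria Martins' presentation of $\Pi_2(M,M^{(1)})$, where $M$ is the complement of a knotted surface in $S^4$ described by a knot with bands $K$. The Hurewicz theorem identifies this crossed module with a subquotient of $\pi_1(S^3\setminus K)$. The presentation then follows from a single homomorphism, defined on the regions of a diagram of $K$. We need neither attaching maps of handles nor Whitehead's theorem on free crossed modules, and the surface may be non-orientable. We also prove directly that $\Pi_2(M,M^1)$, for a CW-complex $M$, is a homotopy invariant up to free products with $\Pi_2(D^2,S^1)$.
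\end{abstract}

\tableofcontents

\section*{Introduction}

For a based pair of path-connected spaces $(M,N)$, the boundary map $\pi_2(M,N)\to\pi_1(N)$ and the action of $\pi_1(N)$ form a crossed module $\Pi_2(M,N)$; see \cite{W}. When $N$ is the 1-skeleton of $M$, or the 1-handlebody $M^{(1)}$ of a handle decomposition, this crossed module records the algebraic 2-type of $M$; see \cite{MW}.

The main result of Faria Martins' article \cite{FM} is a presentation of $\Pi_2(M,M^{(1)})$ for the complement $M$ of an oriented knotted surface, given by a knot with bands $K$. It has a generator for each band and a 2-relation for each maximal point, and it is Theorem \ref{main} below. The proof in \cite{FM} draws a Kirby diagram of $M$, follows the attaching spheres of the 3-handles across the 2-handles, and computes their classes in a relative homotopy group. Whitehead's theorems on the attachment of 2-cells and 3-cells then give the presentation. An earlier version for movies is in \cite{FM1}. Recent related calculations also go through attaching spheres, as for trisections in \cite{Bri}, or through the 2-dimensional van Kampen theorem, as for welded links in \cite{AAF}.

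In this article we work inside one group, $\Gamma=\pi_1(S^3\setminus K)$. Let $N_-$ and $N_+$ be the subgroups of loops which become trivial below and above the level of the saddle points. The proof has two steps.
\begin{enumerate}
\item We have $\pi_2(M,M^{(1)})\cong N_+/[N_+,N_-]$, by excision and the Hurewicz theorem (Lemma \ref{union}).
\item The group $N_+/[N_+,N_-]$ has the required presentation (Proposition \ref{algebra}). The 2-relations say that the product of the bands crossed by a path in the plane depends only on its end points. This assigns an element to each region of the diagram, and Dehn's presentation of $\Gamma$ turns the assignment into the inverse of the obvious map.
\end{enumerate}
Both steps are proved in full from textbook results. The only 4-dimensional fact needed is that the complement of standard disks in $D^4$ is homotopy equivalent to a wedge of circles. No orientation of the surface is used, so the restriction to oriented surfaces, described in \cite{FM} as probably artificial, can be dropped.

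The first step is made of known ideas. Lomonaco \cite{L} computed 2-types by cutting the complement into aspherical halves. Lemma \ref{union} is a special case of the excision theorem of Brown and Higgins \cite{BH}, and the resulting formula for $\pi_2$ goes back to Guti\'errez and Ratcliffe \cite{GR} and Brown \cite{B}. Our proof of the lemma compares crossed modules through their abelianizations, as in Ratcliffe \cite{R} and Ellis and Porter \cite{EP}. The second step, and its use in place of the handle calculation, is our contribution; we know of no earlier appearance of it.

Section \ref{invariant} treats the other general result of \cite{FM}, the homotopy invariance of $\Pi_2(M,M^1)$ up to free products with $\Pi_2(D^2,S^1)$, together with the counting invariant $I_\G$. We keep the change of free basis used in \cite{FM}, but dispense with the mapping cylinder and the 2-dimensional van Kampen theorem. The proof of Theorem \ref{main} does not depend on that section.

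\section{Preliminaries and General Results}

\subsection{Crossed Modules}

A crossed module $\G=(G,E,\partial,\tr)$ over $G$ consists of a homomorphism $\partial\colon E\to G$ and a left action of $G$ on $E$ by automorphisms, such that
\[
\partial(X\tr e)=X\partial(e)X^{-1},\qquad \partial(e)\tr f=efe^{-1}.
\]
The second equation is the Peiffer identity. It makes $\ker\partial$ central in $E$.

We regard $E$ and $G$ as subgroups of $E\rtimes G$. The formula $\tau(eX)=\partial(e)X$ defines a homomorphism $\tau\colon E\rtimes G\to G$, familiar from \cite{Lo}, and the Peiffer identity gives
\begin{equation}\label{conj}
zez^{-1}=\tau(z)\tr e\qquad(z\in E\rtimes G,\ e\in E).
\end{equation}

Let $\partial_0\colon\B\to G$ be a map from a set. A \emph{2-relation} is an element with trivial boundary in the free crossed module on $\partial_0$. Dividing by the $G$-translates of 2-relations $r_1,\dots,r_m$ gives the crossed module
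\[
\U(\partial_0\colon\B\to G;\ r_1,\dots,r_m=1).
\]
Its upper group is generated by the translates of $\B$. A morphism from it to a crossed module $E\to G$, equal to the identity on $G$, is the same as a lift $\B\to E$ of $\partial_0$ under which every $r_i$ becomes trivial.

\subsection{The Fundamental Crossed Module of a Union}

We use the relative Hurewicz theorem in the following form \cite[Theorem 4.37]{H}. If $Y\subset X$ are path-connected and $\pi_1(Y)\to\pi_1(X)$ is onto, then $H_2(X,Y)$ is naturally the quotient of $\pi_2(X,Y)$ obtained by making the action of $\pi_1(Y)$ trivial.

Let a manifold $M$ be the union of connected open sets $M_-$ and $M_+$, whose intersection $W$ is connected and contains the base point. Put $\Gamma=\pi_1(W)$ and $F=\pi_1(M_-)$. Suppose that both maps $\Gamma\to\pi_1(M_\pm)$ are onto, with kernels $N_\pm$, and write $p\colon\Gamma\to F$ for the one with kernel $N_-$. Conjugation and $p$ make
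\[
Q=N_+/[N_+,N_-]
\]
a crossed module over $F=\Gamma/N_-$.

\begin{Lemma}\label{union}
Suppose that $\pi_2(M_+)=0$ and that $F$ is free. Then there is an isomorphism $j\colon Q\to\pi_2(M,M_-)$ of crossed modules over $F$. It sends a loop in $N_+$ to the class of any disk which the loop bounds in $M_+$.
\end{Lemma}

\begin{proof}
Put $P=\pi_2(M,M_-)$. As $\pi_2(M_+)=0$, the boundary map identifies $\pi_2(M_+,W)$ with $N_+$, on which $\Gamma$ acts by conjugation. The inclusion of pairs gives a $\Gamma$-equivariant map $N_+\to P$. Since $N_-$ acts trivially on $P$, it factors through a morphism $j\colon Q\to P$. By van Kampen's theorem $\pi_1(M)=\Gamma/N_+N_-$, so $Q$ and $P$ have the same image $R=p(N_+)$ in $F$.

Let $\widetilde M$ be the universal cover. The preimages $\widetilde M_\pm$ and $\widetilde W$ are connected, with $\pi_1(\widetilde W)=N_+N_-$, $\pi_1(\widetilde M_+)=N_+N_-/N_+$ and $\pi_1(\widetilde M_-)=R$. The Hurewicz theorem gives
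\[
H_2(\widetilde M_+,\widetilde W)=N_+/[N_+,N_+N_-]=Q^{\ab},\qquad
H_2(\widetilde M,\widetilde M_-)=P^{\ab},
\]
the latter because $R=\partial P$ acts on $P$ by inner automorphisms. By excision, $j^{\ab}$ is an isomorphism.

The subgroup $R$ of $F$ is free, so $Q\to R$ has a section $s$, and $js$ is a section of $P\to R$. The kernels $Z_Q$ and $Z_P$ of these two surjections are central. Hence $Q=Z_Q\times R$ and $P=Z_P\times R$, with $j=j_0\times\mathrm{id}_R$. Then $j^{\ab}=j_0\times\mathrm{id}_{R^{\ab}}$. So $j_0$ is an isomorphism, and so is $j$.
\end{proof}

\section{Complements of Knotted Surfaces}

\subsection{Knots with Bands and the Two Halves of the Complement}

A \emph{knot with bands} $K\subset S^3$ is the union of a link $K_+$, the post-knot, and a finite set $\B$ of disjoint bands, each meeting $K_+$ in its two ends. Surgery along the bands gives the pre-knot $K_-\subset K$. We assume that $K_+$ and $K_-$ are unlinks.

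Write $S^4=D^4_-\cup(S^3\times[-2,2])\cup D^4_+$, with height $t$. The surface $\Sigma$ presented by $K$ has section $K$ at $t=0$, section $K_-$ for $-1<t<0$, and section $K_+$ for $0<t<1$. It is capped off by disjoint disks at $t=\pm1$. Every oriented knotted surface can be put in this form \cite{KSS}, but we do not assume that $\Sigma$ is orientable or connected.

Let $M=S^4\setminus\Sigma$ and $W=(S^3\setminus K)\times(-\frac12,\frac12)$. Let $M_-$ be the union of $W$ with the part of $M$ below the level $t=0$, and define $M_+$ likewise from the part above. These open sets cover $M$ and meet in $W$, and $\Gamma=\pi_1(W)=\pi_1(S^3\setminus K)$.

We will repeatedly use the following consequence of van Kampen's theorem. If a properly embedded open arc has been deleted from a 3-manifold, then restoring it has the effect on $\pi_1$ of killing its meridian.

\begin{Lemma}\label{halves}
Each $M_\pm$ is homotopy equivalent to a wedge of circles, and $\pi_1(M_\pm)=\pi_1(S^3\setminus K_\pm)$. The maps $\Gamma\to\pi_1(M_\pm)$ are onto, and $N_+$ is normally generated by the meridians of the bands.
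\end{Lemma}

\begin{proof}
Decreasing $t$ retracts $M_-$ by deformation onto the part of $M$ on and below the level $t=-\frac12$. This is the complement in a 4-ball of disjoint disks pushed in from its boundary. Thus it has the standard form $(D^2\setminus T)\times D^2$, with one point of $T$ for each circle of $K_-$. In these coordinates
\[
S^3\setminus K_-=\big((D^2\setminus T)\times S^1\big)\cup(S^1\times D^2),
\]
and van Kampen's theorem shows that its inclusion is an isomorphism on $\pi_1$. The same argument applies to $M_+$.

Shrinking the bands to their cores, we obtain $S^3\setminus K_+$ from $S^3\setminus K$ by restoring one arc for each band. Shrinking them to their cocores does the same for $S^3\setminus K_-$. The remaining assertions follow.
\end{proof}

Therefore Lemma \ref{union} applies, with $F=\pi_1(S^3\setminus K_-)$.

In \cite{FM} an open neighborhood of $\Sigma$ is removed, and the 1-handlebody $M^{(1)}$ is the part of this exterior lying under a level just below the saddle points. The inclusions of the exterior in $M$ and of $M^{(1)}$ in $M_-$ are homotopy equivalences. We may thus write $\Pi_2(M,M^{(1)})=\Pi_2(M,M_-)$.

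\subsection{The Calculus}

Draw each band as its core, and orient the cores arbitrarily. As in \cite{FM}, choose a diagram in which $K_+$ is standard: it consists of disjoint circles $c_1,\dots,c_m$ in the plane, none inside another. In particular, \emph{at every crossing at least one strand is a band}. The undercrossings divide each band into \emph{arcs}. The \emph{regions} are the components of the complement of the projected graph. The base point lies above the plane, and paths are composed from left to right.

\subsubsection{Dehn Relations}

Let $A_0$ be the unbounded region. For a region $A$, let $[A]\in\Gamma$ be the loop which goes down through $A_0$ and returns up through $A$. Name the regions at a crossing as follows, the vertical line being the overstrand:
\[
\begin{array}{c|c} B'&A'\\ \hline B&A\end{array}
\]
Dehn's presentation of $\Gamma$ has the generators $[A]$, the relation $[A_0]=1$, and at each crossing the relation
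\begin{equation}\label{dehn}
[A]^{-1}[B]=[A']^{-1}[B'].
\end{equation}
We recall the reason. Join the two strands at each crossing by a vertical segment. The complement of the resulting graph is homotopy equivalent to that of a planar graph, which consists of two half-spaces joined through the regions. Its group is free on the $[A]$ with $A\neq A_0$. Restoring a segment kills its meridian $[A]^{-1}[B][B']^{-1}[A']$.

The meridian of a band arc $a$ is $\mu(a)=[A_r]^{-1}[A_l]$, where $A_r$ and $A_l$ are regions facing each other on its right and left. By (\ref{dehn}) it is constant along the arc. Suppose that the understrand in the picture is a band, with arc $a$ between $A$ and $A'$ and arc $b$ between $B$ and $B'$. Then (\ref{dehn}) is the Wirtinger relation
\begin{equation}\label{wirt}
\mu(a)=g\,\mu(b)\,g^{-1},\qquad g=[A]^{-1}[B].
\end{equation}

\subsubsection{Saddle Point Relations}

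Choose one arc on each band, and define $\partial_0\colon\B\to F$ by applying $p$ to the meridians of the chosen arcs. For a flat band, this is the product of the Wirtinger generators of its two edges in $K_-$, with the appropriate signs.

We label every band arc by an element of the free crossed module on $\partial_0$, and denote the label by the same letter as the arc. The chosen arc carries the generator of its band. The other labels are determined, moving along the band, by the rule
\begin{equation}\label{rule}
a=p(g)\tr b
\end{equation}
at each undercrossing, with $a,b,g$ as in (\ref{wirt}). By (\ref{wirt}), we have $\partial(a)=p(\mu(a))$ for every arc. If the overstrand belongs to $K_+$, then $p(g)=X^{\pm1}$ for a Wirtinger generator $X$ of $K_-$, and the rule reads $a=X^{\pm1}\tr b$. If it is a band arc $f$, then $p(g)=\partial(f)^{\pm1}$, and the rule reads $a=f^{\pm1}bf^{\mp1}$. These are the rules of \cite{FM}.

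\subsubsection{The 2-Relations at Maximal Points}

Let $\lambda$ be a path in $\R^2\setminus K_+$, in general position with respect to the diagram, which crosses the band arcs $a_1,\dots,a_k$ in this order. Put
\[
r(\lambda)=a_1^{\theta_1}\cdots a_k^{\theta_k},
\]
where $\theta_i=1$ if $\lambda$ crosses $a_i$ from right to left, and $\theta_i=-1$ otherwise. If $\lambda$ runs from the region $A$ to the region $A'$, then the product of the meridians telescopes:
\begin{equation}\label{tele}
\mu(a_1)^{\theta_1}\cdots\mu(a_k)^{\theta_k}=[A]^{-1}[A'],
\qquad \partial r(\lambda)=p\big([A]^{-1}[A']\big).
\end{equation}
In particular $r(\lambda)$ is a 2-relation when $\lambda$ is closed.

For each $i$, let $\gamma_i$ be any counterclockwise simple closed curve in $\R^2\setminus K_+$, in general position, with $c_i$ inside it and the other circles outside. The bands pointing out of $\gamma_i$ have exponent $1$ in $r(\gamma_i)$, and those pointing in have exponent $-1$. In the language of \cite{FM}, the curve $\gamma_i$ is the equator of a sphere around $c_i$, and its crossings with the bands are the essential intersections. (A piece of band running below that sphere can first be slid out from under it, without affecting the arcs which meet the sphere.)

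\begin{Theorem}[Faria Martins \cite{FM}, for oriented $\Sigma$]\label{main}
There is an isomorphism
\[
\U\big(\partial_0\colon\B\to\pi_1(S^3\setminus K_-);\ r(\gamma_1),\dots,r(\gamma_m)=1\big)\ \cong\ \Pi_2(M,M^{(1)}).
\]
It is the identity on the base group. It takes each band arc to the class of the small disk which cuts across the band there, pushed into $t>0$.
\end{Theorem}

Let $C\to F$ be the crossed module on the left. By Lemmas \ref{union} and \ref{halves}, the theorem is equivalent to the following statement about $\Gamma$.

\begin{Proposition}\label{algebra}
The assignment $a\mapsto\mu(a)$ defines an isomorphism $C\to Q=N_+/[N_+,N_-]$ of crossed modules over $F$.
\end{Proposition}

\begin{proof}
Send each generator to the meridian of its chosen arc. By (\ref{wirt}) and (\ref{rule}), every label $a$ goes to $\mu(a)$. By (\ref{tele}), every $r(\gamma_i)$ goes to $1$. This gives a morphism $C\to Q$. To invert it we construct a homomorphism $\rho\colon\Gamma\to C\rtimes F$.

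From now on $r$ takes its values in $C$. At a crossing, write $AA'$ for the short path from $A$ to $A'$, and so on. If the understrand is a band, then (\ref{rule}) says that
\begin{equation}\label{under}
r(AA')=p(g)\tr r(BB').
\end{equation}
If the overstrand is a band, then $r(AB)=r(A'B')$, and this element has boundary $p(g)$.

\emph{The element $r(\lambda)$ depends only on the end points of $\lambda$.} A generic homotopy of $\lambda$ in $\R^2\setminus K_+$ changes its word in two ways. A tangency with a band inserts or deletes a cancelling pair. A passage over a crossing of two bands exchanges $r(AA')r(A'B')$ with $r(AB)r(BB')$, and these are equal by (\ref{under}) and the Peiffer identity. So $r$ defines a homomorphism on the fundamental group of each component of $\R^2\setminus K_+$. The bounded components are disks. The group of the unbounded one is normally generated by the $\gamma_i$, and $r(\gamma_i)=1$ in $C$. Hence $r$ is trivial on all closed paths, as claimed.

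\emph{Definition of $\rho$.} In each component $\Omega$ of $\R^2\setminus K_+$ choose a region $A_\Omega$, taking $A_0$ in the unbounded one. For a region $A\subset\Omega$, let $\lambda$ be a path in $\Omega$ from $A_\Omega$ to $A$, and put
\[
\rho[A]=p([A_\Omega])\cdot r(\lambda)\ \in\ C\rtimes F.
\]
Then $\rho[A_0]=1$, and $\tau(\rho[A])=p([A])$ by (\ref{tele}). Moreover,
\begin{equation}\label{step}
\rho[A]^{-1}\rho[A']=r(\lambda')
\end{equation}
for every path $\lambda'$ in $\R^2\setminus K_+$ from a region $A$ to a region $A'$.

We check the relation (\ref{dehn}). If the overstrand is a band, then by (\ref{step}) its two sides go to $r(AB)$ and $r(A'B')$, which are equal. Otherwise the understrand is a band. In this case put $z=\rho[A]^{-1}\rho[B]$, so that $\tau(z)=p(g)$. By (\ref{step}), (\ref{conj}) and (\ref{under}),
\[
\rho[A']^{-1}\rho[B']=r(AA')^{-1}\,z\,r(BB')=r(AA')^{-1}\,\big(p(g)\tr r(BB')\big)\,z=z.
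\]
Thus $\rho$ is a homomorphism on $\Gamma$, and $\tau\rho=p$.

\emph{The inverse.} By (\ref{step}), we have $\rho(\mu(a))=a$ for each band arc. These meridians normally generate $N_+$, so $\rho(N_+)\subset C$. By (\ref{conj}),
\[
\rho(hnh^{-1})=p(h)\tr\rho(n)\qquad(h\in\Gamma,\ n\in N_+).
\]
So $\rho$ kills $[N_+,N_-]$ and induces an $F$-equivariant homomorphism $Q\to C$. Our two maps exchange $a$ and $\mu(a)$, whose translates generate $C$ and $Q$ respectively. They are therefore inverse to each other.
\end{proof}

This completes the proof of Theorem \ref{main}. Since $\pi_2(M_-)=0$, the kernel of $\partial$ is $\pi_2(M)$, and we also recover the formula $\pi_2(M)\cong(N_+\cap N_-)/[N_+,N_-]$ of \cite{GR,B}.

\subsection{Simple Examples}

Let $K_+$ consist of two circles joined by one straight band $e$, so that $\Sigma$ is an unknotted sphere. Then $F=\langle X\rangle$ and $\partial(e)=1$. Either circle gives the 2-relation $e=1$, so the crossed module is $1\to\Z$.

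Now let $K_+$ be one circle, with a half-twisted band $e$ along a diameter. Then $\Sigma$ is a standard projective plane, a case not covered by \cite{FM}. Again $F=\langle X\rangle$, but the two edges of the band run in the same direction in $K_-$, so $\partial(e)=X^{\pm2}$. The curve $\gamma_1$ can be chosen to miss the band. We obtain the free crossed module on $e\mapsto X^2$. This agrees with the fact that the exterior of $\Sigma$ is a disk bundle over $\R P^2$.

\section{The Crossed Module Invariant}\label{invariant}

In this section CW-complexes have a single 0-cell, which is the base point, and $\vee$ also denotes the free product (coproduct) of crossed modules. If $S$ is a wedge of $n$ circles, then its reduced cone $(CS,S)$ is $(D^2,S^1)^{\vee n}$.

\subsection{Dependence on the Cell Decomposition}

\begin{Lemma}\label{wedge}
For a CW-complex $M$ we have
\[
\Pi_2(M\vee CS,M^1\vee S)\cong\Pi_2(M,M^1)\vee\Pi_2(D^2,S^1)^{\vee n}.
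\]
\end{Lemma}

\begin{proof}
Put $F=\pi_1(M^1)$, $L=\pi_1(S)$, $P=\pi_2(M,M^1)$ and $\widehat P=\pi_2(M\vee CS,M^1\vee S)$. Collapsing $CS$ gives a retraction $\widehat P\to P$. The boundary map is injective on its kernel, since the collapse is an isomorphism on absolute $\pi_2$. The image of that kernel is $J=\ker(F*L\to F)$, the normal closure of $L$. Thus $\widehat P=J\rtimes P$.

Let $\G=(G,E,\partial,\tr)$ be a crossed module. A morphism $\Pi_2(D^2,S^1)^{\vee n}\to\G$ is a choice of $n$ elements of $E$, that is, a homomorphism $\ell\colon L\to E$. Given $\ell$ and a morphism $(\phi,\psi)\colon\Pi_2(M,M^1)\to\G$, let $\rho\colon F*L\to E\rtimes G$ restrict to $\phi$ and $\ell$. Then $\rho(J)\subset E$. Put
\[
\widehat\phi=\tau\rho,\qquad \widehat\psi(ke)=\rho(k)\psi(e)\quad(k\in J,\ e\in P).
\]
By (\ref{conj}) and the Peiffer identity, $\widehat\psi$ is an $F$-equivariant homomorphism, and $\partial\widehat\psi=\widehat\phi\partial$. It is also $L$-equivariant, by the Peiffer identity, because $L\subset\partial\widehat P$. So $(\widehat\phi,\widehat\psi)$ is a morphism extending the given ones. It is the only one, as $P$ and the translates of $L$ generate $\widehat P$.
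\end{proof}

\begin{Theorem}[\cite{FM}]\label{stable}
Let $M$ and $N$ be homotopy equivalent CW-complexes, with $m$ and $n$ cells of dimension one respectively. Then
\[
(M,M^1)\vee(D^2,S^1)^{\vee n}\simeq(N,N^1)\vee(D^2,S^1)^{\vee m},
\]
and consequently
\[
\Pi_2(M,M^1)\vee\Pi_2(D^2,S^1)^{\vee n}\cong\Pi_2(N,N^1)\vee\Pi_2(D^2,S^1)^{\vee m}.
\]
\end{Theorem}

\begin{proof}
The complexes $M\vee CN^1$ and $N\vee CM^1$ have the same 1-skeleton $Y=M^1\vee N^1$. Its group is $F_M*F_N$, where $F_M=\pi_1(M^1)$ and $F_N=\pi_1(N^1)$. Choose a based homotopy equivalence $f\colon M\vee CN^1\to N\vee CM^1$. Lift $f_*\colon\pi_1(M)\to\pi_1(N)$ and its inverse to homomorphisms $u\colon F_M\to F_N$ and $v\colon F_N\to F_M$.

Let $x$ and $y$ range over free bases of $F_M$ and $F_N$. Define automorphisms $\sigma_1$ and $\sigma_2$ of $F_M*F_N$ by
\[
\sigma_1(x)=x\,u(x),\quad\sigma_1(y)=y,\qquad\sigma_2(x)=x,\quad\sigma_2(y)=v(y)^{-1}y.
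\]
In $\pi_1(N\vee CM^1)$ every $x$ is trivial. There $\sigma_1\sigma_2(x)$ becomes $u(x)$, and $\sigma_1\sigma_2(y)$ becomes $u(v(y))^{-1}y=1$. These are the images of $x$ and $y$ under $f$. Hence $f|_Y$ is based homotopic to a self-equivalence of $Y$ realizing $\sigma_1\sigma_2$.

Extend this homotopy. Then $f$ becomes a map of CW-pairs which is a homotopy equivalence both on the total spaces and on the subcomplexes. Such a map is a homotopy equivalence of pairs \cite[Chapter 6, \S5]{M}. The second statement follows from Lemma \ref{wedge}.
\end{proof}

\subsection{Counting Morphisms}

\begin{Corollary}[\cite{FM}]
For a finite CW-complex $M$ and a finite crossed module $\G=(G,E,\partial,\tr)$, the number
\[
I_\G(M)=\frac{\#\Hom\big(\Pi_2(M,M^1),\G\big)}{(\#E)^{b_1(M^1)}}
\]
is finite and depends only on the 2-type of $M$.
\end{Corollary}

\begin{proof}
Let $P=\pi_2(M,M^1)$, and let $P_0$ be the subgroup generated by the translates of the 2-cells. It maps onto $\partial P$, and $\ker\partial$ is central, so $P_0\supset[P,P]$. It also maps onto $P^{\ab}=H_2(\widetilde M,\widetilde{M^1})$. Hence $P_0=P$, and there are only finitely many morphisms.

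The second Postnikov section of $M$ is obtained by attaching cells of dimension at least $4$, which changes neither $M^1$ nor $\Pi_2(M,M^1)$. If $M$ and $N$ have the same 2-type, apply Theorem \ref{stable} to their Postnikov sections and count morphisms into $\G$. Each factor $\Pi_2(D^2,S^1)$ multiplies the count by $\#E$, so $I_\G(M)=I_\G(N)$.
\end{proof}

For the complement of a knotted surface, $b_1(M^{(1)})$ is the number $k$ of circles of $K_-$. By Theorem \ref{main}, a morphism $\Pi_2(M,M^{(1)})\to\G$ is a Wirtinger coloring of $K_-$ in $G$, together with a coloring of the band arcs in $E$ which has the prescribed boundaries and satisfies (\ref{rule}) and $r(\gamma_i)=1$. So $I_\G(M)$ is the number of these colorings divided by $(\#E)^k$. This is the coloring formula of \cite{FM}, now valid for non-orientable surfaces as well.

\end{document}
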